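\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand\dA{\mathrm{A}}
\newcommand\F{\mathcal{F}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\taut{\operatorname{Taut}}
\newcommand\End{\operatorname{End}}
\newcommand\aut{\operatorname{Aut}}
\newcommand\Ker{\operatorname{Ker}}
\newcommand\step[1]{\par\smallskip\noindent\emph{#1.}\ }

\begin{document}

\title[Tautological rings of Jacobians with automorphisms]{Tautological rings of Jacobians with automorphisms: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

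\begin{abstract}
Richez determined generators, for both the intersection product and the Pontryagin product, of the tautological ring attached to a finite group acting on a smooth projective complex curve with Jacobian $J$. We give a short proof of his theorem. Stability under the Fourier transform is read off from the definition of the transform, by working on $J\times J$ with cycles parametrized by powers of the curve. We then deduce the corresponding statements for abelian subvarieties of $J$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The ground field is $\mathbb{C}$. For an abelian variety $X$ of dimension $d$, write $\dA(X)$ for the group of cycles on $X$ modulo algebraic equivalence, tensored with $\Q$. It is a ring for the intersection product, with unit $[X]$, and for the Pontryagin product $*$, with unit the class $[o]$ of a point. By \cite{B86} it is the direct sum of subspaces $\dA^p(X)_{(s)}\subset \dA^p(X)$ on which multiplication by $k\in\Z$ acts through
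\[
k^*=k^{2p-s},\qquad k_*=k^{2d-2p+s}.
\]
We call the elements of these subspaces \emph{homogeneous}. Both products preserve homogeneity. So do pull-backs and push-forwards by homomorphisms, and these leave $s$ unchanged. For a subset $\mathcal J\subset\dA(X)$, the tautological ring $\taut_X(\mathcal J)$ is the smallest subspace that contains $\mathcal J$ and the two units and is stable under both products and all $k^*$, $k_*$.

Let $C$ be a smooth projective curve of genus $g\geq1$ with Jacobian $J$. A point $P\in C$ gives an embedding $f:C\to J$, $x\mapsto\mathcal O_C(x-P)$. We write $C\in\dA^{g-1}(J)$ for the class of its image, and $C_{(s)}\in \dA^{g-1}(J)_{(s)}$ for the components of this class. Put
\[
w^i=\frac{C^{*(g-i)}}{(g-i)!},\qquad N^i(w)=\frac1{i!}(\lambda_1^i+\dots+\lambda_g^i),
\]
where $\lambda_1,\dots,\lambda_g$ are formal roots with elementary symmetric functions $w^1,\dots,w^g$. A finite group $G\subset\aut(C)$ acts on $J$ by push-forward of divisors, so the group ring $\Z[G]$ acts by endomorphisms. Our purpose is to give a simple proof, in \S\ref{sec:ring}, of the main result of Richez \cite[Theorem 1]{R}.

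\begin{theorem}[Richez]\label{thm:main}
For every curve $C$ as above and every finite group $G\subset\aut(C)$, the ring
\[
R_G(C;J):=\taut_J\big(\{\pi_*C\mid \pi\in\Z[G]\}\big)
\]
is generated as a $\Q$-algebra
\begin{enumerate}
\item by the classes $\pi^*N^i(w)$, for the intersection product;
\item by the classes $\pi_*C_{(i-1)}$, for the Pontryagin product.
\end{enumerate}
Here $\pi$ runs through $\Z[G]$ and $1\leq i\leq\max(1,g-1)$.
\end{theorem}

For $g\geq2$ this is exactly the statement in \cite{R}. The units are not put into the ring by definition there, but they belong to it because $w^0=[J]$ and $w^1\cdot C=g[o]$. For $g=1$ the range $1\leq i\leq g-1$ of \cite{R} is empty, so that (1) would give $\Q[J]$ and (2) would give $\Q[o]$; the index $i=1$ has to be kept in that case.

For trivial $G$ the theorem is Beauville's description \cite{B04} of $R(C;J):=\taut_J(\{C\})$, which we reprove and do not assume. As in \cite{R}, one obtains a second characterization.

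\begin{corollary}\label{cor:smallest}
Among the subalgebras of $\dA(J)$ for the intersection product (resp.\ the Pontryagin product) that contain $R(C;J)$ and are stable under $\pi^*$ (resp.\ $\pi_*$) for all $\pi\in\Z[G]$, the smallest is $R_G(C;J)$.
\end{corollary}

The substance of Theorem \ref{thm:main} is that the Pontryagin algebra $T$ generated by the $\pi_*C$ is stable under the Fourier transform
\[
\F(x)=p_{2*}(e^{\ell}\cdot p_1^*x),
\]
where $\ell$ is the Poincar\'e class on $J\times J$. Beauville's method, followed by Arap \cite{A} for Prym varieties and by Richez, is indirect. One shows that $T$ is stable under multiplication by the theta class $\theta$, shows that $e^{-\theta}\in T$, and concludes with a factorization
\begin{equation}\label{eq:factor}
\F(x)=e^{\theta}\cdot\big((e^{\theta}\cdot(-1)^*x)*e^{-\theta}\big).
\end{equation}
Polishchuk's general criterion for Fourier stability \cite[Lemma 2.2]{P} and Moonen's argument in \cite[\S4]{M} rest on the same factorization, expressed through the action of $\mathfrak{sl}_2$ on cycles.

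We use the definition of $\F$ instead. The space $T$ is spanned by the push-forwards of $[C^r]$ under certain maps $C^r\to J$. Pairs of such maps give a space $T_2\subset\dA(J\times J)$, and each of the three operations making up $\F$ respects these spaces:
\[
T\xrightarrow{\ p_1^*\ }T_2\xrightarrow{\ e^\ell\ }T_2\xrightarrow{\ p_{2*}\ }T .
\]
This needs only Jacobi inversion, the biadditivity of $\ell$ and its restriction to $C\times C$. It dispenses with the factorization \eqref{eq:factor}, the computation of $\F(e^\theta)$ and the stability criterion built on them \cite[Proposition 2(4), Corollary 2, Proposition 3]{R}. It uses no $\mathfrak{sl}_2$-action, and it avoids the fibrewise seesaw analysis in the proof of \cite[Theorem 5]{R}.

The idea of writing divisor classes on $C^r$ in terms of diagonals and fibres and then pushing them forward is Beauville's \cite[(3.3)]{B04}, and the graphs of automorphisms were added by Richez. Our change is to apply this idea to $\ell$ on $J\times J$ in place of $\theta$ on $J$. Tautological classes on $J$ are compared with those on symmetric and ordinary powers of $C$ in \cite{MP,Y}. The formal pattern of deducing Fourier stability from tautological classes on a product also occurs, for a different ring, in \cite[\S5.5]{BFIM}.

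In \S\ref{sec:sub} we pass to abelian subvarieties. Richez treats the complementary subvarieties $Y$ and $Z$ attached to a cyclic covering, and for $Z$ he carries out a second computation on $C^r$. Both cases follow from Theorem \ref{thm:main} through the next statement.

\begin{theorem}\label{thm:sub}
Let $\nu\in\Z[G]$ satisfy $\nu^2=n\nu$ in $\End(J)$ for an integer $n\geq1$. Suppose that its image $X\subset J$ has dimension $d\geq1$, and factor $\nu$ as $J\xrightarrow{\psi}X\xrightarrow{\iota}J$, with $\iota$ the inclusion. Then
\[
\taut_X\big(\{\psi_*\pi_*C\mid\pi\in\Z[G]\}\big)=\psi_*R_G(C;J)=\iota^*R_G(C;J).
\]
This ring is generated by the $\iota^*\pi^*N^i(w)$ for the intersection product and by the $\psi_*\pi_*C_{(i-1)}$ for the Pontryagin product, where $\pi\in\Z[G]$ and $1\leq i\leq\max(1,d-1)$.
\end{theorem}

\section{Preliminaries}\label{sec:prelim}

Let $p_1,p_2,m:J\times J\to J$ be the projections and the sum, and let $\theta=w^1$ be the theta class. With the sign convention of \cite{B04}, the Poincar\'e class is $\ell=p_1^*\theta+p_2^*\theta-m^*\theta$. The proof of Fourier stability uses three classical facts.
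\begin{enumerate}
\item[(a)] \emph{Jacobi inversion.} The map $\Sigma:C^g\to J$, $(x_1,\dots,x_g)\mapsto\sum f(x_i)$, satisfies $\Sigma_*[C^g]=g!\,[J]$ \cite[\S5]{Mi}.
\item[(b)] \emph{Theorem of the cube.} For morphisms $u,v$ from a smooth projective variety to $J$, the class $(u,v)^*\ell$ is additive in $u$ and in $v$ \cite[\S6]{Mu}.
\item[(c)] \emph{Autoduality.} On $C\times C$ one has $(f\times f)^*\ell=[\Delta]-[P\times C]-[C\times P]$, where $\Delta$ is the diagonal \cite[Summary 6.11]{Mi}.
\end{enumerate}
To pass from Fourier stability to generators we use, as does \cite{R}, the following standard formulas.
\begin{enumerate}
\item[(d)] $\F\circ\F=(-1)^g(-1)^*$ and $\F(x*y)=\F(x)\cdot\F(y)$; see \cite{B83} or \cite[(1.4), (1.5)]{B04}.
\item[(e)] $C=\sum_{i=1}^gC_{(i-1)}$ and $\F(C_{(i-1)})=-N^i(w)\in\dA^i(J)_{(i-1)}$ \cite[Corollary 2.4]{B04}.
\end{enumerate}
The second formula in (e) is a Grothendieck--Riemann--Roch computation, independent of the main theorem of \cite{B04}. Finally we record the familiar compatibility of $\F$ with the group action.

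\begin{lemma}\label{lem:adjoint}
For $\pi=\sum a_\gamma\gamma\in\Z[G]$ put $\pi'=\sum a_\gamma\gamma^{-1}$. Then $\F\circ\pi_*=(\pi')^*\circ\F$.
\end{lemma}

\begin{proof}
Each $\gamma\in G$ fixes the class $C$, hence also $\theta=w^1$. So $(\gamma\times\gamma)^*\ell=\ell$, that is, $(\gamma\times1)^*\ell=(1\times\gamma^{-1})^*\ell$. By (b), $(\pi\times1)^*\ell=(1\times\pi')^*\ell$. The projection formula and base change now give
\[
\F(\pi_*x)=p_{2*}\big((\pi\times1)^*e^\ell\cdot p_1^*x\big)=p_{2*}(1\times\pi')^*(e^\ell\cdot p_1^*x)=(\pi')^*\F(x).\qedhere
\]
\end{proof}

\section{The tautological ring $R_G(C;J)$}\label{sec:ring}

\subsection{Notation}

\begin{definition}
For $r\geq0$, a morphism $u:C^r\to J$ is \emph{admissible} if it has the form
\[
u(x_1,\dots,x_r)=a+\pi_1f(x_1)+\dots+\pi_rf(x_r),\qquad a\in J,\quad\pi_i\in\Z[G].
\]
We let $T\subset\dA(J)$ be the span of the classes $u_*[C^r]$, for all $r\geq0$ and all admissible $u$.
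\end{definition}

Translations act trivially on $\dA(J)$, so $u_*[C^r]=\pi_{1*}C*\dots*\pi_{r*}C$. Thus $T$ is the Pontryagin algebra generated by the $\pi_*C$. Also $\gamma f(x)=f(\gamma x)-f(\gamma P)$ for $\gamma\in G$. Hence the admissible maps on $C^r$ form the additive group generated by the constants and the maps $f(\gamma x_i)$.

\begin{definition}
A \emph{face} of $C^r$ is an embedding $\varepsilon:C^{r-1}\to C^r$ that inserts one new coordinate, equal either to a given point $Q\in C$ or to the image of another coordinate under a given $\gamma\in G$.
\end{definition}

The image of a face is a divisor $\{x_i=Q\}$ or $\{x_i=\gamma x_j\}$ with $j\neq i$. If $u$ is admissible, so is $u\circ\varepsilon$, as one sees on the generators above.

\subsection{Key theorem}

\begin{theorem}\label{thm:key}
We have $\F(T)\subset T$.
\end{theorem}

\begin{proof}
Let $T_2\subset\dA(J\times J)$ be the span of the classes $(u,v)_*[C^r]$, for all $r\geq0$ and all admissible $u,v:C^r\to J$.

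\step{Step 1: $p_1^*T\subset T_2$ and $p_{2*}T_2\subset T$}
By (a),
\[
g!\,p_1^*u_*[C^r]=(u\times\Sigma)_*[C^{r+g}],
\]
and both components of $u\times\Sigma$ are admissible. This is the first inclusion. The second follows from $p_{2*}(u,v)_*[C^r]=v_*[C^r]$.

\step{Step 2: $\ell\cdot T_2\subset T_2$}
We claim that for admissible $u,v:C^r\to J$ there are finitely many faces $\varepsilon$ and integers $c_\varepsilon$ with
\[
(u,v)^*\ell=\sum_\varepsilon c_\varepsilon\,\varepsilon_*[C^{r-1}].
\]
For $r=0$ the left side vanishes and we take the empty sum. For $r\geq1$ we may assume by (b) that each of $u$ and $v$ is a constant or a map $f(\gamma x_i)$. If $(u,v)$ depends on at most one coordinate $x_i$, then $(u,v)^*\ell$ is the pull-back of a divisor class on $C$, hence a combination of divisors $\{x_i=Q\}$. Otherwise $u=f(\gamma x_i)$ and $v=f(\delta x_j)$ with $\gamma,\delta\in G$ and $i\neq j$. Pulling back (c) by the smooth map $(\gamma x_i,\delta x_j):C^r\to C^2$ gives
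\[
(u,v)^*\ell=[\{x_i=\gamma^{-1}\delta x_j\}]-[\{x_i=\gamma^{-1}P\}]-[\{x_j=\delta^{-1}P\}].
\]
This proves the claim. For arbitrary admissible $u,v$, the projection formula then yields
\[
\ell\cdot(u,v)_*[C^r]=(u,v)_*(u,v)^*\ell=\sum_\varepsilon c_\varepsilon\,(u\circ\varepsilon,v\circ\varepsilon)_*[C^{r-1}]\in T_2 .
\]

\step{Conclusion}
Since $e^\ell$ is a polynomial in $\ell$, we get $\F(T)=p_{2*}(e^\ell\cdot p_1^*T)\subset p_{2*}T_2\subset T$.
\end{proof}

\subsection{Consequences for tautological rings}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $k\in\Z$ we have $(k\pi)_*C=\sum_{i=1}^gk^{i+1}\pi_*C_{(i-1)}$. Taking $k=1,\dots,g$ and inverting a Vandermonde matrix, we see that the classes $\pi_*C$ and the classes $\pi_*C_{(i-1)}$ span the same space. So $T$ is the Pontryagin algebra generated by the $\pi_*C_{(i-1)}$ with $1\leq i\leq g$. These are homogeneous, so $T$ is stable under all $k^*$ and $k_*$.

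By (d) and Theorem \ref{thm:key},
\[
T=\F\F(T)\subset\F(T)\subset T.
\]
Hence $T=\F(T)$. By (d), (e) and Lemma \ref{lem:adjoint}, this is the algebra generated, for the intersection product, by the classes
\[
\F(\pi_*C_{(i-1)})=-(\pi')^*N^i(w),\qquad \pi\in\Z[G],\quad 1\leq i\leq g,
\]
and $\pi'$ runs through all of $\Z[G]$.

Thus $T$ contains the $\pi_*C$ and both units, and is stable under all the defining operations, so $R_G(C;J)\subset T$. The reverse inclusion holds because $T$ is generated by the $\pi_*C$ for the Pontryagin product.

Finally $\dA^g(J)=\Q[o]=\dA^g(J)_{(0)}$. So for $g\geq2$, (e) gives $N^g(w)=0$ and $C_{(g-1)}=0$, and the index $i=g$ can be omitted.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:smallest}]
Each $\pi^*$ is a homomorphism for the intersection product and maps the set of generators in Theorem \ref{thm:main}(1) into itself. So it preserves $R_G(C;J)$. Conversely, a subalgebra that contains $R(C;J)$ contains the $N^i(w)$; if it is stable under all $\pi^*$, it contains all those generators. The same argument applies to $\pi_*$, the Pontryagin product and the generators in (2).
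\end{proof}

\section{The tautological rings induced on abelian subvarieties}\label{sec:sub}

\begin{proof}[Proof of Theorem \ref{thm:sub}]
Write $R=R_G(C;J)$. The relation $\nu^2=n\nu$ means that $\psi\circ\iota$ is multiplication by $n$ on $X$.

\step{Step 1: $[X]$ and $[\Ker\psi]$ lie in $R$}
As $\theta$ is ample, $\theta^{g-d}$ has positive degree on the fibres of $\psi$. So $\nu_*(\theta^{g-d})$ is a positive multiple of $[X]$, and it lies in $R$ by Corollary \ref{cor:smallest}. The element $\mu=n-\nu$ also satisfies $\mu^2=n\mu$, and its image is the identity component $X'$ of $\Ker\psi$. The same argument gives $[X']\in R$, and $[\Ker\psi]$ is a multiple of $[X']$.

\step{Step 2: $\iota^*R=\psi_*R$}
For $x\in R$ we have $\iota_*\iota^*x=[X]\cdot x$ by the projection formula. We also have $\psi^*\psi_*x=[\Ker\psi]*x$, by base change and the isomorphism $J\times_XJ\simeq\Ker\psi\times J$. Therefore
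\[
n_*\iota^*x=\psi_*([X]\cdot x)\in\psi_*R,\qquad n^*\psi_*x=\iota^*([\Ker\psi]*x)\in\iota^*R.
\]
For homogeneous $x$, the left sides are $\iota^*x$ and $\psi_*x$ multiplied by nonzero scalars. Since $R$ is spanned by homogeneous classes, both inclusions follow.

\step{Conclusion}
The space $\iota^*R=\psi_*R$ is an algebra for both products and is spanned by homogeneous classes. For the Pontryagin product it is generated by the $\psi_*\pi_*C$. It is therefore the tautological ring of these classes, and Theorem \ref{thm:main} provides the two systems of generators. Those of index $i$ lie in $\dA^i(X)_{(i-1)}$ and $\dA^{d-1}(X)_{(i-1)}$ respectively. The Fourier transform of $X$ identifies the latter space with $\dA^i(\widehat X)_{(i-1)}$, where $\widehat X$ is the dual variety \cite{B86}. So both spaces vanish for $i>d$, and also for $i=d\geq2$.
\end{proof}

\begin{remark}
Let $\sigma\in G$ be central of order $n$, and put $\Phi=1+\sigma+\dots+\sigma^{n-1}$. The choices $\nu=\Phi$ and $\nu=n-\Phi$ give the subvarieties $Y$ and $Z$ of \cite{R}, and $\iota$ and $\psi$ commute with $\Z[G]$. The map $\psi$ is a positive integer multiple of the map $\psi_Y$ or $\psi_Z$ used there, which only rescales the homogeneous generators. For $Z$ we thus recover \cite[Theorems 3 and 4]{R}, with the same proviso in dimension one as for Theorem \ref{thm:main}.

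For $Y$, let $C'=C/\langle\sigma\rangle$, and let a tilde denote the action induced on $C'$. Then $\psi=j\circ\mathrm{Nm}$, where $\mathrm{Nm}:J\to J(C')$ is the norm and $j:J(C')\to Y$ is the pull-back isogeny. From $\mathrm{Nm}_*\pi_*C=n\,\widetilde\pi_*C'$ we get $\psi_*R_G(C;J)=j_*R_{\widetilde G}(C';J(C'))$. This gives \cite[Theorem 2]{R}. That theorem only asks $\sigma$ to commute with $G$, but $\sigma$ may be adjoined to $G$ because $\sigma\circ\iota=\iota$ and $\psi\circ\sigma=\psi$.
\end{remark}

\medskip
\noindent Numbered statements in \cite{BFIM,B04,M,P,R} are cited from the arXiv versions.

\end{document}
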